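\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Commuting Codes Need Not Have a Common Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two words commute exactly when they are powers of one word. Ratoandromanana extended this theorem to prefix codes in 1989 and conjectured that it holds for all codes. We show that the conjecture is false, and we determine the extent of its failure.

Our method is to cut a power of a code $D$ into two factors and to exchange them. The resulting language is conjugate to that power of $D$, and the same \emph{common witness} conjugates a whole family of commuting codes to the higher powers. For words, a common witness descends to primitive roots. For codes this descent can fail, and we obtain the following.
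\begin{enumerate}
\item There are two commuting finite codes over a binary alphabet that are not unions of powers of one language. A finite code can have any positive number of primitive roots.
\item The languages commuting with a code are the unions of \emph{layers} $X_n$, where $n$ ranges over a numerical semigroup and $X_nX_m=X_{n+m}$. The conjecture says that this semigroup is always $\N$. In fact every numerical semigroup occurs, already for regular codes over a binary alphabet.
\end{enumerate}
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}

The equation $xy=yx$ has an obvious family of solutions in any monoid: take two powers of one element. In a free monoid there are no others. This is the first theorem of Lyndon and Sch\"utzenberger.

\begin{theorem}[see Section 1.3 of \cite{Lothaire}]\label{thm:LS}
Let $u$ be a nonempty word with primitive root $\rho$. A word $v$ satisfies $uv=vu$ if and only if $v\in\rho^*$.
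\end{theorem}

Similar statements hold for noncommutative polynomials and power series over a field \cite{Bergman,Cohn}. Languages behave much worse: the largest language commuting with a finite language need not be recursively enumerable \cite{Kunc}. Codes lie between the two situations. Their powers are unambiguous products, so they multiply as their characteristic series do.

A language $R$ is a \emph{root} of $L$ if $L=R^k$ for some $k\geq1$, and $L$ is \emph{primitive} if it is its only root. Ratoandromanana \cite{Rat} proved the analogue of Theorem~\ref{thm:LS} for prefix codes and conjectured it for all codes. The conjecture is quoted in several forms, see \cite{KLP05}.

\begin{conjecture}[Ratoandromanana]\label{conj}
\leavevmode
\begin{enumerate}
\item For each code $X$ there is a language $R$ such that the languages commuting with $X$ are exactly the unions of powers of $R$.
\item Two codes that commute have a common root.
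\item Each code has a unique primitive root.
\end{enumerate}
\end{conjecture}

Our first result refutes all three forms. Its proof can be checked by hand.

\begin{theorem}\label{thm:finite}
There are codes $X,Y\subseteq\{a,b\}^+$, with $144$ and $1728$ words respectively, such that:
\begin{enumerate}
\item $XY=YX$ and $X^3=Y^2$;
\item there is no language $R$ such that $X$ and $Y$ are both unions of powers of $R$;
\item the code $X^3$ has two distinct primitive roots.
\end{enumerate}
\end{theorem}

One then wants to know what should replace the conjecture. Let $\N=\{0,1,2,\ldots\}$. A \emph{numerical semigroup} is a submonoid of $\N$ with finite complement, or equivalently with greatest common divisor $1$. We attach to each code $X$ a numerical semigroup, its \emph{exponent semigroup}. It indexes the minimal nonempty languages that commute with $X$, and their product corresponds to addition (Theorem~\ref{thm:layers}). Form 1 of the conjecture holds for $X$ precisely when this semigroup is $\N$. Our second result says that it obeys no restriction at all.

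\begin{theorem}\label{thm:main}
Every numerical semigroup is the exponent semigroup of a regular code over $\{a,b\}$.
\end{theorem}

\subsection{Commutation through a Cut}\label{sec:overview}

The constructions for both theorems can be described in the terminology of Aiswarya, Manuel and Sunny \cite{AMS}. A word $z$ is an inner witness of a pair of words $(u,v)$ if $uz=zv$, and witnesses are read off from \emph{cuts}, that is, factorisations $u=xy$, $v=yx$. Those authors control an infinite family of conjugate pairs by a single witness. They prove that a monoid $G^*$ of pairs consists of conjugate pairs if and only if $G$ has a common witness, and that $G$ has the same common witnesses as the set of its primitive roots. The reason for the last statement is that the cuts of a power come from the cuts of its root.

Cuts and witnesses also make sense with codes in place of words. Let $D$ be a code and let $D^k=QP$ be an unambiguous product. Put
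\[
X_n=PD^{n-k}Q\qquad(n\geq k).
\]
Then $X_nP=PD^n$ for all $n\geq k$, so $P$ is a common witness of the pairs $(X_n,D^n)$. The $X_n$ are codes, and they multiply as the $D^n$ do. In particular they commute.

Suppose that the cut comes from a cut of $D$, as it would for words. This means $D=Q'P'$, $Q=D^iQ'$ and $P=P'D^j$ with $i+j=k-1$. Then $X_n=(P'Q')^n$, in agreement with the conjecture. So we are led to two questions.

\begin{question}\label{q:one}
Can a power of a finite code be cut in such a way that the codes $X_n$ have no common root?
\end{question}

\begin{question}\label{q:two}
For which exponents $n<k$ can the family $(X_n)$ be continued, with the same witness?
\end{question}

We answer Question~\ref{q:one} positively with $k=2$, using a figure that can be tiled by horizontal dominoes and by vertical dominoes, but not by $2\times2$ squares. For Question~\ref{q:two} we construct a code whose powers have very many cuts, one for each suitable set of integers. A numerical semigroup can then be written into the cut.

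\subsection{Related Work}

\paragraph{Commutation with codes}
Besides settling the prefix case, Ratoandromanana \cite{Rat} showed that the product of a code with a language commuting with it is unambiguous, and that commuting codes have a common power. A proof of Conjecture~\ref{conj} was announced by Karhum\"aki, Latteux and Petre \cite{KLP03}. Their subsequent journal article \cite{KLP05} establishes weaker statements: the centraliser of a regular code is regular, and that of a finite code is finitely generated. To our knowledge the conjecture has remained open since. Theorem~\ref{thm:finite} shows that the announced statement does not hold.

Our description by layers (Theorem~\ref{thm:layers}) is close to the analysis in \cite{Rat,KLP05}, and we claim little novelty for it. We prove it in full because we need its exact form. The new results are Theorems~\ref{thm:finite} and~\ref{thm:main}.

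\paragraph{Commutation with other languages}
The study of centralisers of languages goes back to Conway \cite{Conway}, whose question on their regularity was answered negatively by Kunc \cite{Kunc}. Analogues of Theorem~\ref{thm:LS} are known for nonperiodic sets of two words \cite{CKO} and of three words \cite{KLPternary}.

\paragraph{Witnesses and conjugacy}
Our terminology of cuts and common witnesses follows \cite{AMS}, although no theorem of that paper is needed in the proofs. The language equation $XZ=ZY$ is studied in \cite{CKM}. Equations of the shape $D^k=QP$, $X^k=PQ$, $XP=PD$, $QX=DQ$ are familiar for matrices as Williams's shift equivalence of lag $k$ \cite{Williams}.

\subsection{Organisation of the Paper}

Section~\ref{sec:tools} collects elementary facts. Section~\ref{sec:theorems} proves the common witness construction and states the description by layers. The finite counterexample is in Section~\ref{sec:finite}. Layers are constructed in Section~\ref{sec:layers}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:regular}. Section~\ref{sec:conclusion} lists the questions that remain.

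\section{Combinatorial Tools on Languages}\label{sec:tools}

Alphabets are finite and ordered. We write $\eps$ for the empty word and $|w|_b$ for the number of occurrences of $b$ in $w$. A product $KL$ is \emph{unambiguous} if each of its words is uniquely of the form $uv$ with $u\in K$ and $v\in L$. A \emph{code} is a nonempty set $X$ of nonempty words such that each word of $X^*$ has exactly one factorisation into words of $X$ \cite{BPR}. The positive powers of a code are codes.

The \emph{centraliser} $C(X)$ is the union of all languages that commute with $X$. It commutes with $X$, hence so does $C(X)^*$. Therefore $C(X)$ is a monoid, and it contains $X$.

Order words by length, and words of equal length lexicographically. This is a well-order, and $u<v$ implies $xuy<xvy$. Hence for nonempty $K$ and $L$ we have $\min(KL)=\min K\cdot\min L$, and this word has only one factorisation in $KL$.

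\begin{proposition}\label{prop:least}
Let $K$ and $L$ be nonempty commuting languages with $\eps\notin K$. Then $\min L$ is a power of the primitive root of $\min K$.
\end{proposition}
\begin{proof}
Compare the least words of $KL$ and $LK$, and apply Theorem~\ref{thm:LS}.
\end{proof}

\begin{proposition}\label{prop:count}
If $KL$ is unambiguous and $KL\subseteq LK$, then $KL=LK$.
\end{proposition}
\begin{proof}
Fix $\ell$. Finitely many pairs $(u,v)\in K\times L$ have $|u|+|v|=\ell$. Their number equals the number of words of length $\ell$ in $KL$, and is at least the number of such words in $LK$.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $k\geq1$. If every word of $R^k$ contains exactly $c$ letters $b$, then every word of $R$ contains exactly $c/k$.
\end{proposition}
\begin{proof}
For $r\in R$, count the letters $b$ in $r^k$.
\end{proof}

\section{Common Witness and Centraliser Theorems}\label{sec:theorems}

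\subsection{Common Witness Theorem for a Cut}

\begin{definition}[Cut, Common Witness]
A \emph{cut} of a language $L$ is a pair $(Q,P)$ of languages such that $L=QP$ and this product is unambiguous. A nonempty language $P$ is a \emph{common inner witness} of a set of pairs of languages if $KP=PL$ for each pair $(K,L)$ in the set. It is a \emph{common outer witness} if $PK=LP$ for each such pair.
\end{definition}

\begin{theorem}[Common Witness Theorem for a Cut]\label{thm:cut}
Let $D$ be a code, let $k\geq1$, and let $(Q,P)$ be a cut of $D^k$. For $n\geq k$ put $X_n=PD^{n-k}Q$. Then:
\begin{enumerate}
\item $P$ is a common inner witness and $Q$ a common outer witness of $\{(X_n,D^n)\mid n\geq k\}$;
\item $X_nX_m=X_{n+m}$ for all $n,m\geq k$;
\item each $X_n$ is a code, and $|X_n|=|D|^n$ if $D$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Replacing $QP$ by $D^k$ gives $X_nP=PD^n$, $QX_n=D^nQ$ and $X_nX_m=PD^{n+m-k}Q$.

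For the last item, consider a word $w=(p_1d_1q_1)\cdots(p_rd_rq_r)$ with $p_i\in P$, $d_i\in D^{n-k}$ and $q_i\in Q$. Fix $q\in Q$ and $p\in P$. Then
\[
qwp=(qp_1)\,d_1\,(q_1p_2)\,d_2\cdots d_r\,(q_rp)\in D^{nr+k}.
\]
Since $D$ is a code, $w$ determines $r$, the words $d_i$ and the bracketed words. Since $QP$ is unambiguous, it then determines all $p_i$ and $q_i$. Thus $X_n$ is a code. The case $r=1$ gives $|X_n|=|P||D|^{n-k}|Q|=|D|^n$.
\end{proof}

\subsection{Centraliser Theorem for a Code}

\begin{theorem}[Centraliser Theorem]\label{thm:layers}
Let $X$ be a code and let $\rho$ be the primitive root of $\min X$. Put $S_0=\{n\in\N\mid\rho^n\in C(X)\}$, $d=\gcd S_0$ and $S=\{n/d\mid n\in S_0\}$. Then $S$ is a numerical semigroup, and there are pairwise disjoint languages $X_n$, $n\in S$, with the following properties.
\begin{enumerate}
\item A language commutes with $X$ if and only if it is a union of some of the $X_n$.
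\item $X_0=\{\eps\}$, and $X=X_p$ for some $p\in S$.
\item $X_nX_m=X_{n+m}$, and this product is unambiguous. For $n>0$, $X_n$ is a code.
\item $X_n$ contains exactly one power of $\rho$, namely $\rho^{dn}$.
\end{enumerate}
\end{theorem}

We call $S$ the \emph{exponent semigroup} of $X$ and the $X_n$ its \emph{layers}. The theorem is proved in Section~\ref{sec:layers}. We record two consequences here.

\begin{corollary}\label{cor:roots}
Let $n\in S$ be positive. Then $X_n$ commutes with the same languages as $X$. Its roots are the layers $X_e$ such that $e\in S$ divides $n$.
\end{corollary}
\begin{proof}
Observe first that if a union of layers has a positive power that is a single layer, then it is itself a single layer.

Let $K$ be any code and let $k\geq1$. As $K$ commutes with the code $K^k$, it is a union of layers of $K^k$, and hence one layer. Layers commute with one another. So every language commuting with $K^k$ commutes with $K$, and the converse is clear. The first assertion now follows from $X_n^p=X^n$. A root of $X_n$ commutes with $X_n$, so it is a union of layers of $X$, and hence one layer. This gives the second assertion.
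\end{proof}

\begin{corollary}\label{cor:criterion}
Form 1 of Conjecture~\ref{conj} holds for $X$ if and only if $S=\N$.
\end{corollary}
\begin{proof}
If $S=\N$, take $R=X_1$. Conversely, let $R$ be as in the conjecture. It is a union of layers, and each layer is a union of powers of $R$. So $R$ is a single layer $X_e$, and $e$ divides every element of $S$. Hence $e=1$.
\end{proof}

\section{Existence of Finite Codes without a Common Root}\label{sec:finite}

In this section we answer Question~\ref{q:one}. The proof of Theorem~\ref{thm:finite} does not use Theorem~\ref{thm:layers}.

Represent a cell $(i,j)$ of the grid $\{0,1,2,3\}^2$ by the word $a^iba^{4j}$. Let $D$ consist of the twelve words representing the cells other than the corners:
\[
\begin{array}{c|cccc}
 & i=0 & i=1 & i=2 & i=3\\ \hline
j=0 & & ab & a^2b & \\
j=1 & ba^4 & aba^4 & a^2ba^4 & a^3ba^4\\
j=2 & ba^8 & aba^8 & a^2ba^8 & a^3ba^8\\
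j=3 & & aba^{12} & a^2ba^{12} &
\end{array}
\]
In a product of words of $D$, the number of letters $a$ between consecutive letters $b$ is $4j+i'$ with $0\leq i'\leq3$. It determines $j$ and $i'$, so $D$ is a code.

The figure is tiled by six horizontal dominoes, and also by six vertical dominoes. Listing the first cell of each domino gives
\begin{align*}
H&=\{ab,\ ba^4,\ a^2ba^4,\ ba^8,\ a^2ba^8,\ aba^{12}\},\\
V&=\{ab,\ a^2b,\ ba^4,\ a^3ba^4,\ aba^8,\ a^2ba^8\}.
\end{align*}
With $I=\{\eps,a\}$ and $J=\{\eps,a^4\}$, the two tilings say that
\[
D=IH=VJ.
\]

\begin{lemma}\label{lem:thecut}
Let $Q=VI$ and $P=JH$. Then $(Q,P)$ is a cut of $D^2$.
\end{lemma}
\begin{proof}
Since $IJ=JI$, we have $QP=VIJH=(VJ)(IH)=D^2$. The product is unambiguous because $|Q|\leq12$, $|P|\leq12$ and $|D^2|=144$.
\end{proof}

Theorem~\ref{thm:cut} now provides commuting codes $X_n=PD^{n-2}Q$ for $n\geq2$. Every word of $X_n$ contains exactly $n$ letters $b$.

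\begin{lemma}\label{lem:nosquare}
The code $X_2=JHVI$ is not the square of a language.
\end{lemma}
\begin{proof}
We read three facts from the lists above.
\begin{enumerate}
\item[(a)] The number of letters $a$ before the first $b$ in a word of $X_2$ lies in $\{0,4\}+\{0,1,2\}$. So no word of $X_2$ begins with $a^3b$.
\item[(b)] The number of letters $a$ after the last $b$ lies in $\{0,4,8\}+\{0,1\}$. So no word of $X_2$ ends with $ba^3$.
\item[(c)] We have $aba^mba^4\in X_2$ if and only if $m\in\{0,3,12,15\}$. Indeed, the factors from $J$ and $I$ must be empty, the factor from $H$ is $ab$ or $aba^{12}$, and the factor from $V$ is $ba^4$ or $a^3ba^4$.
\end{enumerate}
Suppose that $E^2=X_2$. By Proposition~\ref{prop:weight}, each word of $E$ contains one $b$. Taking $m=0$ in (c) shows that $ab$ and $ba^4$ belong to $E$. Taking $m=3$ shows that $aba^r$ and $a^{3-r}ba^4$ belong to $E$ for some $0\leq r\leq3$. Then $aba^r\cdot ba^4\in X_2$, so $r\in\{0,3\}$ by (c). If $r=0$, the square of $a^3ba^4$ contradicts (a). If $r=3$, the square of $aba^3$ contradicts (b).
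\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $X=X_2$ and $Y=X_3$. Theorem~\ref{thm:cut} shows that they are codes with $12^2$ and $12^3$ words, that $XY=X_5=YX$, and that $X^3=X_6=Y^2$.

Suppose that $X$ is a union of powers of $R$. By Proposition~\ref{prop:weight}, only one power occurs, and its exponent is $1$ or $2$. Lemma~\ref{lem:nosquare} excludes $2$, so $R=X$. Every word in a power of $R$ then has an even number of letters $b$, and $Y$ is not a union of such powers.

The same argument shows that $X$ is primitive. By Proposition~\ref{prop:weight}, either $Y$ is primitive or it is the cube of a primitive language with one $b$ in each word. In both cases $Y^2=X^3$ has a primitive root other than $X$.
\end{proof}

With the Centraliser Theorem, the example can be described completely.

\begin{corollary}
The exponent semigroup of $X_2$ is $\N\setminus\{1\}$, and its layers are $\{\eps\},X_2,X_3,\ldots$. For $n\geq2$, the primitive roots of the finite code $X_n$ are the codes $X_q$ with $q$ a prime divisor of $n$.
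\end{corollary}
\begin{proof}
Denote the layers of $X_2$ by $L_e$, with $X_2=L_p$. Since $L_e^p=X_2^e$, every word of $L_e$ has $2e/p$ letters $b$. Thus distinct layers have distinct numbers of letters $b$. Each $X_n$ is a union of layers, so it is the layer with $n$ letters $b$. A layer with one $b$ would be a square root of $X_2$, which Lemma~\ref{lem:nosquare} excludes. So the numbers $2e/p$ range over $\N\setminus\{1\}$, and $p=2$ because the indices $e$ have greatest common divisor $1$. The last assertion follows from Corollary~\ref{cor:roots}.
\end{proof}

\begin{remark}
A root does exist if signs are allowed. Identify finite languages with polynomials and put
\[
W=ab+ba^4-aba^4+a^2ba^4+aba^8.
\]
Then $H=WJ$ and $V=IW$, so that $X_n=(JWI)^n$ for $n\geq2$. The polynomial $W$ is a signed tiling of the figure by $2\times2$ squares. Its negative term survives in $JWI$, but cancels in every higher power.
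\end{remark}

\section{Existence of Layers for a Code}\label{sec:layers}

This section proves Theorem~\ref{thm:layers}. Fix a code $X$ and write $M=C(X)$ and $x_0=\min X=\rho^p$, with $\rho$ primitive. We index the layers by $S_0$, which is a submonoid of $\N$ containing $p$. Dividing all indices by $d$ at the end gives the stated form.

\subsection{Unambiguity}

\begin{lemma}\label{lem:sync}
Given $y_1,\ldots,y_r\in M$, there are $m\in\N$ and $s\in X^m$ such that $y_is\in X^m(\rho^*\cap M)$ for every $i$.
\end{lemma}
\begin{proof}
Let $U$ be the set of words of $X$ of length $|x_0|$. For $y,y'\in M$ and $s\in U^m$, say that $y$ \emph{leads to} $y'$ on $s$ if $ys\in X^my'$. In that case $|y'|\leq|y|$. Since $MX^m=X^mM$, every $y\in M$ leads to some word on every $s\in U^*$. If $y$ leads to $y'$ on $s$ and $y'$ leads to $y''$ on $s'$, then $y$ leads to $y''$ on $ss'$.

Choose $s\in U^*$, and words $y_i'$ to which the $y_i$ lead on $s$, so that $\sum_i|y_i'|$ is as small as possible. Fix $i$, and let $T$ be the set of words to which $y_i'$ leads on some word of $U^*$. By minimality, all words of $T$ have length $|y_i'|$.

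For $t\in T$ and $x\in U$, write $tx=x't'$ with $x'\in X$ and $t'\in M$. Then $t'\in T$, and comparing lengths gives $x'\in U$. Hence $TU\subseteq UT$. The product $TU$ is unambiguous, so $TU=UT$ by Proposition~\ref{prop:count}. By Proposition~\ref{prop:least}, $|y_i'|$ is a multiple of $|\rho|$.

Take $N$ with $|x_0^N|\geq|y_i'|$ for all $i$. On $x_0^N$, each $y_i'$ leads to a word of length $|y_i'|$ that is a suffix of $x_0^N$, and hence a power of $\rho$. So the word $sx_0^N$ has the required property.
\end{proof}

The next lemma is due to Ratoandromanana \cite{Rat}. We include a proof.

\begin{lemma}\label{lem:unamb}
The products $X^kM$ and $MX^k$ are unambiguous for all $k$.
\end{lemma}
\begin{proof}
By reversal it suffices to treat $X^kM$. By induction, using $X^*M\subseteq M$, it suffices to treat $XM$. Suppose that $w=xy=x'y'$ with $x,x'\in X$, $y,y'\in M$ and $x\neq x'$.

Call $u,u'\in X^*$ \emph{comparable} if $u\in u'X^*$ or $u'\in uX^*$. As $X$ is a code, incomparable words stay incomparable when each is multiplied on the right by some word of $X^*$. We claim that for each $r\geq1$ there are a word $v$ and pairwise incomparable $u_1,\ldots,u_r\in X^*$ such that
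\[
v=u_i\rho^{n_i}\quad\text{with } n_i\in S_0,\qquad i=1,\ldots,r.
\]
For $r=1$ take $v=u_1=\eps$. Given such data for $r$, put $v'=v\rho^{(p-1)n_1}w$. The $r+1$ words
\[
u_1x_0^{n_1}x,\quad u_1x_0^{n_1}x',\quad u_2,\ \ldots,\ u_r
\]
are pairwise incomparable. Each is a prefix of $v'$ whose complementary suffix lies in $M$. Apply Lemma~\ref{lem:sync} to these $r+1$ suffixes. The resulting word $v's$ proves the claim for $r+1$.

For $r=p+1$, there are $i\neq j$ with $n_i\leq n_j$ and $n_i\equiv n_j\pmod p$. Then $u_i\in u_jx_0^*$, a contradiction.
\end{proof}

\subsection{Orbits}

For $y\in M$ and $s\in X^k$, let $\delta(y,s)$ be the unique $y'\in M$ with $ys\in X^ky'$. This defines a right action of $X^*$ on $M$. The \emph{orbit} of $y$ is $O(y)=\{\delta(y,s)\mid s\in X^*\}$.

\begin{lemma}\label{lem:orbits}
The orbits partition $M$. A language commutes with $X$ if and only if it is a union of orbits.
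\end{lemma}
\begin{proof}
We have $O(y)X\subseteq XO(y)$, and the left side is unambiguous by Lemma~\ref{lem:unamb}. By Proposition~\ref{prop:count}, each orbit commutes with $X$, and so does each union of orbits. Conversely, if $Y$ commutes with $X$, then $Y\subseteq M$ and $YX^k=X^kY$. So $Y$ contains the orbit of each of its words.

Finally, let $y'=\delta(y,s)$ with $s\in X^k$. Then $ys\in X^kO(y')=O(y')X^k$. As $MX^k$ is unambiguous, $y\in O(y')$. Hence $O(y)=O(y')$.
\end{proof}

By Proposition~\ref{prop:least}, the least word of an orbit is a power of $\rho$.

\begin{lemma}\label{lem:reset}
Let $O$ be an orbit with least word $\rho^n$. Then $\delta(y,x_0^n)=\rho^n$ for every $y\in O$. Moreover, $\rho^n$ is the only power of $\rho$ in $O$.
\end{lemma}
\begin{proof}
Write $y=\delta(\rho^n,s)$ with $s\in X^k$, and put $s_0=sx_0^n$. For $i=1,\ldots,p$, define $s_i\in X^{k+n}$ and $y_i\in O$ by $\rho^ns_{i-1}=s_iy_i$. Then
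\[
(x_0^ns)\,x_0^n=\rho^{np}s_0=s_p\,(y_p\cdots y_1).
\]
Since $X^{k+n}M$ is unambiguous, $y_p\cdots y_1=\rho^{np}$. Each $y_i$ is at least as long as $\rho^n$, so each equals $\rho^n$. In particular $\delta(y,x_0^n)=y_1=\rho^n$. The second assertion follows because $\delta(\cdot,x_0)$ fixes every power of $\rho$ in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
For $n\in S_0$ put $X_n=O(\rho^n)$. Items 1 and 4 follow from Lemmas~\ref{lem:orbits} and~\ref{lem:reset}, and $\min X_n=\rho^n$. Item 2 holds because $\delta(\eps,x)=\eps$ and $\delta(x',x)=x$ for $x,x'\in X$.

Let $y\in X_n$ and $y'\in X_m$. By Lemma~\ref{lem:reset}, $y'x_0^m=u\rho^m$ for some $u\in X^m$, and $\delta(y,ux_0^n)=\rho^n$. Therefore
\[
yy'x_0^{m+n}=y\,ux_0^n\,\rho^m\in X^{m+n}\rho^{n+m},
\]
so $yy'\in X_{n+m}$. The product $X_nX_m$ commutes with $X$. It is thus a nonempty union of orbits inside the orbit $X_{n+m}$, and the two are equal.

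Suppose that $yy'=zz'$ with $y,z\in X_n$, $y',z'\in X_m$ and $y\neq z$. For $x\in X$, write
\[
y'x=x_1y_1',\qquad yx_1=x_2y_1,\qquad z'x=\bar x_1z_1',\qquad z\bar x_1=\bar x_2z_1,
\]
where $x_i,\bar x_i\in X$, $y_1,z_1\in X_n$ and $y_1',z_1'\in X_m$. Lemma~\ref{lem:unamb} gives $x_2=\bar x_2$ and $y_1y_1'=z_1z_1'=\delta(yy',x)$. If $y_1=z_1$, then $yx_1=z\bar x_1$, and the same lemma gives $y=z$. So $\delta(yy',x)$ again has two factorisations in $X_nX_m$. By iteration, so does every word of the orbit $X_{n+m}$. This is false for its least word, and hence $X_nX_m$ is unambiguous.

For $n>0$, the powers $X_n^k=X_{nk}$ are therefore unambiguous products, and they are pairwise disjoint. So $X_n$ is a code.
\end{proof}

\section{Existence of a Regular Code for Every Numerical Semigroup}\label{sec:regular}

We now answer Question~\ref{q:two} and prove Theorem~\ref{thm:main}. Fix a numerical semigroup $S$ and an integer $F\geq1$ such that $S$ contains every integer greater than $F$.

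\subsection{Profiles and Their Cuts}

We read a word over $\{a,b\}$ starting from some integer \emph{level}. The letter $a$ raises the level by $1$, and the letter $b$ lowers it by $F$. The total change is the \emph{degree} $|w|_a-F|w|_b$. The \emph{height} of an occurrence of $b$ is the level just before it is read.

A word may pass through a given level several times, so there may be several places at which to cut it. A profile selects one of them.

\begin{definition}[Profile]
A \emph{profile} is a pair $(i,T)$, where $i$ is an integer and $T$ is a set of integers that contains every integer greater than $i+F$ and none less than $i$. We write $(i,T)\leq(j,T')$ if $i\leq j$ and $T\supseteq T'$.

For profiles $\tau=(i,T)\leq\tau'=(j,T')$, let $L(\tau,\tau')$ consist of the words that, read from level $i$, end at level $j$ and satisfy the following.
\begin{enumerate}
\item[(H1)] All heights are at least $i$, and the first height, if there is one, belongs to $T$.
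\item[(H2)] No height exceeds a later height by more than $F$.
\item[(H3)] Every occurrence of $b$ with height in $T'$ has a later occurrence with height less than $j$.
\end{enumerate}
\end{definition}

The language $L(\tau,\tau')$ does not change when both profiles are translated by the same integer.

\begin{proposition}\label{prop:regular}
All heights in a word of $L(\tau,\tau')$ are at most $j+F$, and $L(\tau,\tau')$ is regular.
\end{proposition}
\begin{proof}
A height outside $T'$ is at most $j+F$ by the definition of a profile. A height in $T'$ is less than $j+F$ by (H2) and (H3). So the level stays between $i-F$ and $j+F$. A finite automaton can check the conditions by storing the level, the greatest height so far (if any), and whether some height in $T'$ still awaits a height less than $j$.
\end{proof}

\begin{lemma}[Cut Lemma]\label{lem:cut}
If $\tau\leq\tau'\leq\tau''$, then $\bigl(L(\tau,\tau'),L(\tau',\tau'')\bigr)$ is a cut of $L(\tau,\tau'')$.
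\end{lemma}
\begin{proof}
Write $\tau=(i,T)$, $\tau'=(j,T')$ and $\tau''=(k,T'')$. In a word read from level $i$, call an occurrence of $b$ \emph{good} if its height is in $T'$ and no later height is less than $j$.

\emph{Inclusion.} Let $u\in L(\tau,\tau')$ and $v\in L(\tau',\tau'')$. Read from level $i$, the word $uv$ ends at level $k$. It satisfies (H1) because $j\geq i$ and $T'\subseteq T$. It satisfies (H2) because the heights in $u$ are at most $j+F$ and those in $v$ are at least $j$. Condition (H3) for occurrences in $v$ is inherited from $v$. An occurrence in $u$ with height in $T''\subseteq T'$ is followed within $u$ by a height less than $j\leq k$. So $uv\in L(\tau,\tau'')$.

\emph{Uniqueness.} In such a product, no occurrence in $u$ is good, and the first occurrence in $v$, if any, is good. So $uv$ determines $|u|_b$. The degree of $u$ is $j-i$, so $|u|_a$ is determined too. Hence $u$ is determined.

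\emph{Existence.} Let $w\in L(\tau,\tau'')$. Consider the maximal run of letters $a$, possibly empty, that immediately precedes the first good occurrence. If no occurrence is good, take the final run instead. The run ends at a level in $T'$ or at level $k$, so at a level at least $j$.

If it is the initial run, it starts at level $i\leq j$. Otherwise it follows an occurrence of $b$ that is not good. The height of that occurrence either lies outside $T'$ or is followed by a height less than $j$. In both cases it is at most $j+F$, using (H2) in the second. So again the run starts at a level at most $j$.

Thus the run passes through level $j$, and we factor $w=uv$ at that point. If $v$ contains a $b$, its first occurrence is good, so $v$ satisfies (H1) for $\tau'$. It inherits (H2) and (H3), so $v\in L(\tau',\tau'')$. The word $u$ inherits (H1) and (H2). An occurrence in $u$ with height in $T'$ is not good, so it is followed in $w$ by a height less than $j$. That height lies in $u$, since the heights in $v$ are at least $j$. So $u\in L(\tau,\tau')$.
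\end{proof}

\subsection{Writing a Semigroup into the Witness}

We use two families of profiles:
\[
\eta_n=(n,\,n+\N),\qquad\sigma_n=(n,\,n+S).
\]
The $\eta_n$ form a chain, whereas $\sigma_m\leq\sigma_{m+n}$ holds exactly when $n\in S$. With $c=F+1$ we also have $\eta_0\leq\sigma_0\leq\eta_c$. Define
\[
D=L(\eta_0,\eta_1),\quad Q=L(\eta_0,\sigma_0),\quad P=L(\sigma_0,\eta_c),\quad X_n=L(\sigma_0,\sigma_n)\ \ (n\in S).
\]

\begin{proposition}\label{prop:family}
The languages $D$ and $X_n$, for positive $n\in S$, are regular codes, and $(Q,P)$ is a cut of $D^c$. For all $n,m\in S$,
\[
X_nX_m=X_{n+m}\qquad\text{and}\qquad X_nP=PD^n.
\]
\end{proposition}
\begin{proof}
By the Cut Lemma and translation invariance, $X_nX_m=X_{n+m}$ and $D^k=L(\eta_0,\eta_k)$ for $k\geq1$, and all these products are unambiguous. The languages $D$ and $X_n$ contain $a$ and $a^n$ respectively. Distinct powers of either have distinct degrees, so both are codes when $n>0$. They are regular by Proposition~\ref{prop:regular}. The Cut Lemma also gives $QP=L(\eta_0,\eta_c)$ unambiguously, and $X_nP=L(\sigma_0,\eta_{n+c})=PD^n$.
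\end{proof}

For $n\geq c$, the Cut Lemma gives $X_n=PD^{n-c}Q$, so these are the codes of Theorem~\ref{thm:cut}. The family continues below $c$, with the same witness, at each exponent in $S$. It remains to show that it continues nowhere else.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a positive $p\in S$ and let $X=X_p$. A word of degree $p$ with $r$ letters $b$ has length $p+(F+1)r$. So $\min X=a^p$, whose primitive root is $a$. We show that $\{n\mid a^n\in C(X)\}=S$.

If $n\in S$, then $a^n\in X_n$, and $X_n$ commutes with $X$. Conversely, suppose that $a^n\in C(X)$, and choose $N$ with $Np>n$. The word $w=ba^{F+Np}$ has degree $Np$. Its only height is $0$, which lies in $S$ and not in $Np+S$. So $w\in X_{Np}=X^N$, and
\[
a^nw\in C(X)X^N=X^NC(X).
\]
Hence $a^nba^{F+Np}$ has a prefix in $X_{Np}$. This prefix has degree $Np>n$, so it contains the letter $b$, at height $n$. Condition (H1) gives $n\in S$.

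Since $\gcd S=1$, the exponent semigroup of $X$ is $S$.
\end{proof}

Each $X_n$ is a union of layers of $X$ and contains only one power of $a$. So the $X_n$ are exactly the layers.

\begin{example}
The words of $X_n$ with a single $b$ are those in which it has height in $S\setminus(n+S)$, the Ap\'ery set of $n$. Take $S=\N\setminus\{1\}$ and $F=1$. These words are $ba^3$ and $a^3b$ for $X_2$, and $ba^4$, $a^2ba^2$ and $a^4b$ for $X_3$. In both $X_2X_3$ and $X_3X_2$, the resulting heights are $0,2,3,4,6$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The theorem of Lyndon and Sch\"utzenberger on commutation does not extend to codes, even finite ones. A power of a code can have a cut that does not come from a cut of the code, and the common witness of such a cut produces commuting codes without a common root. What survives is a family of layers indexed by a numerical semigroup. For arbitrary codes and for regular codes, the possible semigroups are now known: all of them occur.

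For finite codes we have realised only $\N$ and $\N\setminus\{1\}$, since the codes of Section~\ref{sec:regular} are infinite. Which other semigroups occur for finite codes remains open. We also do not know whether Conjecture~\ref{conj} holds for finite maximal codes, nor how small a counterexample can be.

\begin{thebibliography}{99}

\bibitem{AMS} C.~Aiswarya, A.~Manuel, S.~Sunny, Deciding conjugacy of a rational relation, arXiv preprint, 2023. Extended abstract in: Developments in Language Theory (DLT 2024), Springer, 2024.

\bibitem{Bergman} G.~M.~Bergman, Centralizers in free associative algebras, Trans. Amer. Math. Soc. 137 (1969) 327--344.

\bibitem{BPR} J.~Berstel, D.~Perrin, C.~Reutenauer, Codes and Automata, Cambridge University Press, 2010.

\bibitem{CKM} J.~Cassaigne, J.~Karhum\"aki, J.~Ma\v{n}uch, On conjugacy of languages, RAIRO Theor. Inform. Appl. 35 (2001) 535--550.

\bibitem{CKO} C.~Choffrut, J.~Karhum\"aki, N.~Ollinger, The commutation of finite sets: a challenging problem, Theoret. Comput. Sci. 273 (2002) 69--79.

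\bibitem{Cohn} P.~M.~Cohn, Factorization in non-commutative power series rings, Proc. Cambridge Philos. Soc. 58 (1962) 452--464.

\bibitem{Conway} J.~H.~Conway, Regular Algebra and Finite Machines, Chapman and Hall, 1971.

\bibitem{KLP03} J.~Karhum\"aki, M.~Latteux, I.~Petre, The commutation with codes and ternary sets of words, in: STACS 2003, LNCS 2607, Springer, 2003, pp.~74--84.

\bibitem{KLP05} J.~Karhum\"aki, M.~Latteux, I.~Petre, Commutation with codes, Theoret. Comput. Sci. 340 (2005) 322--333.

\bibitem{KLPternary} J.~Karhum\"aki, M.~Latteux, I.~Petre, Commutation with ternary sets of words, Theory Comput. Syst. 38 (2005) 161--169.

\bibitem{Kunc} M.~Kunc, The power of commuting with finite sets of words, Theory Comput. Syst. 40 (2007) 521--551.

\bibitem{Lothaire} M.~Lothaire, Combinatorics on Words, Addison-Wesley, 1983.

\bibitem{Rat} B.~Ratoandromanana, Codes et motifs, RAIRO Inform. Th\'eor. Appl. 23 (1989) 425--444.

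\bibitem{Williams} R.~F.~Williams, Classification of subshifts of finite type, Ann. of Math. 98 (1973) 120--153.

\end{thebibliography}
\end{document}
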